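\documentclass[11pt]{article}
\usepackage[width=16.5cm, height=23cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\d{\mathrm{d}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\ru}{\mathrm{u}}
\newcommand{\su}{\mathrm{s,u}}
\newcommand{\Oh}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Local stable and unstable manifold directions in nearly autonomous flows: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a steady planar flow is perturbed, a saddle point becomes a hyperbolic trajectory, and the tangents to its stable and unstable manifolds rotate with time. A theorem of Balasuriya expresses this rotation as a weighted integral of the shear of the perturbation, with a uniform second-order error. The theorem is shown to be false as stated, since the displacement of the saddle contributes a further first-order term. The corrected theorem is proved under the original hypotheses and with the original error bounds, from one scalar differential equation for the angle. No Melnikov theory or invariant manifold theorem is used. The cases in which the original formula is valid are determined exactly, and the associated control law is corrected. An explicitly solvable flow confirms the additional term.
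\end{abstract}

\section{Introduction}
\label{sec:intro}

Stable and unstable manifolds separate fluid parcels which have different futures or different pasts. In an unsteady two-dimensional flow they are moving curves attached to a hyperbolic trajectory, and their simplest local description consists of the position of that trajectory and the two tangent directions there. Knowing how these directions respond to a small change in the velocity is the first step towards steering them.

For a flow within $\Oh(\eps)$ of a steady one, Balasuriya \cite[Theorem~2.2]{source} stated that each tangent is rotated from the corresponding eigenvector by an exponentially weighted integral of the shear of the perturbation. The error and its time-derivative were asserted to be $\Oh(\eps^2)$ for all time.\footnote{All references to statements in \cite{source} are to its arXiv version.} The argument takes the persistence of the manifolds from Yi \cite{yi}, and a Melnikov parametrisation of them from \cite{tangential}. It differentiates this parametrisation along the manifold and passes to the limit at the saddle, where the parametrisation degenerates. The remainder and its derivative need a separate analysis.

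That statement cannot be proved as it stands, because it omits a term. The perturbation moves the saddle by $\Oh(\eps)$, to a place where the gradient of the {\em steady} velocity is different by $\Oh(\eps)$. This too turns the tangents, even if the perturbation has no shear. The present article proves the theorem with this term included. No hypothesis is added and no error bound is weakened, and the original formula follows in every case in which it is true. No earlier correction, and no second proof, is known to the present author.

The simplification comes from working only at the hyperbolic trajectory. A tangent vector there obeys the variational equation, and so its angle obeys a scalar equation. The angle is $\Oh(\eps)$, which makes this equation linear up to $\Oh(\eps^2)$, and one integration gives the formula together with both error bounds.

The ingredients are classical. Passing from a planar linear system to its angle is Pr\"ufer's device \cite{prufer}; in fluid mechanics it has been used for the orientation of tracer gradients by Lapeyre, Klein and Hua \cite{lapeyre}. The integral equations for bounded solutions are those of the Lyapunov--Perron method \cite{perron,coppel}, applied to hyperbolic trajectories by Ju, Small and Wiggins \cite{jusmallwiggins}. Related perturbation results include the roughness of exponential dichotomies \cite{coppel,juwiggins}, the smooth dependence of their projections on parameters (see \cite{barreira} for discrete time), and series expansions for the tangents of perturbed toral automorphisms \cite{anosov}. None of these results is invoked here. The proofs, including those for the existence of the trajectory, the manifolds and their tangents, use only elementary differential equations, Taylor's theorem and the contraction principle.

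Section~\ref{sec:hyperbolic} locates the hyperbolic trajectory, and Section~\ref{sec:directions} states the main theorem. Section~\ref{sec:connect} decides when the shear alone gives the correct answer, and Section~\ref{sec:control} treats the control problem. Section~\ref{sec:verify} contains the counterexample, and explains why the computations in \cite{source} could not detect the missing term. The main theorem is proved in Appendix~\ref{app:directions}. Appendix~\ref{app:manifold} supplies the standard construction of the local manifolds, which \cite{source} takes from the literature.

\section{Theoretical framework}
\label{sec:theory}

The setting is that of \cite{source} with an infinite time-interval: the flow
\begin{equation}
\dot{x} = F(x,t,\eps) \, , \qquad (x,t,\eps) \in \Omega \times \R \times [0,\eps_0) \, ,
\label{eq:flow}
\end{equation}
in which $\Omega \subset \R^2$ is open and $\eps_0$ is sufficiently small.

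\begin{hypothesis}
\label{hyp:F}
The velocity has the following properties.
\begin{itemize}
\item[(a)] $F$ is $\mathrm{C}^3$, with bounded derivatives up to third order.
\item[(b)] At $\eps = 0$ it reduces to a steady field $f(x)$, which vanishes at a point $a \in \Omega$.
\item[(c)] $A := Df(a)$ has unit eigenvectors $v_\rs$ and $v_\ru$, with eigenvalues $\lambda_\rs < 0 < \lambda_\ru$.
\end{itemize}
\end{hypothesis}

Here $D$ is the spatial derivative, and the argument $\eps$ will usually be suppressed. Let $v^\perp$ be the anticlockwise rotation of $v$ by $\pi/2$, and put
\[
\gamma := \lambda_\ru - \lambda_\rs \, , \qquad \lambda := \min\{ -\lambda_\rs, \lambda_\ru \} \, .
\]
Angles, unit vectors and dot products are Euclidean, but estimates will use the equivalent norm $|p v_\rs + q v_\ru| := \max\{|p|,|q|\}$ and its operator norms. The supremum over the time-interval in use is written $\|\cdot\|$. By the mean value theorem in $\eps$, the perturbation $g := F - f$ satisfies
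\begin{equation}
|g| + |Dg| + |D^2 g| \le C \eps
\label{eq:gbound}
\end{equation}
for some $C$. The proofs use nothing about $g$ beyond (\ref{eq:gbound}) and the continuity of $g$ and $Dg$, and all constants implied by $\Oh(\cdot)$ depend only on $f$ and $C$. Choose $\rho > 0$, and then $\eps_0$, so small that $\{|x-a| \le 2\rho\} \subset \Omega$ and
\begin{equation}
C \eps_0 \le \frac{\lambda \rho}{2} \, , \qquad
|DF(x,t) - A| \le \frac{\lambda}{4} \quad \text{for } |x-a| \le 2\rho \, , \ t \in \R \, .
\label{eq:small}
\end{equation}

For $\mu \ne 0$ and bounded continuous $h : \R \to \R$, the equation $\dot{\zeta} = \mu \zeta + h$ has the bounded solution
\begin{equation}
(I_\mu h)(t) :=
\begin{cases}
\displaystyle - \int_t^\infty e^{\mu(t-\tau)} h(\tau) \, \d\tau & \text{if } \mu > 0 \, , \\[2ex]
\displaystyle \int_{-\infty}^t e^{\mu(t-\tau)} h(\tau) \, \d\tau & \text{if } \mu < 0 \, .
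\end{cases}
\label{eq:I}
\end{equation}
It has no other, since $e^{\mu t}$ is unbounded. Estimating the integral, and then using the equation, gives
\begin{equation}
\| I_\mu h \| \le \frac{\|h\|}{|\mu|} \, , \qquad \| (I_\mu h)' \| \le 2 \|h\| \, .
\label{eq:Ibound}
\end{equation}
Consequently, for $h = h_\rs v_\rs + h_\ru v_\ru$, the only bounded solution of $\dot{z} = Az + h$ is
\begin{equation}
G h := (I_{\lambda_\rs} h_\rs) \, v_\rs + (I_{\lambda_\ru} h_\ru) \, v_\ru \, , \qquad \text{and} \qquad \|Gh\| \le \frac{\|h\|}{\lambda} \, .
\label{eq:G}
\end{equation}

\subsection{The hyperbolic trajectory}
\label{sec:hyperbolic}

The leading-order displacement of the saddle is the explicit $\Oh(\eps)$ function
\begin{equation}
\alpha := G \left[ g(a,\cdot) \right] \, .
\label{eq:alpha}
\end{equation}
This is known \cite{tangential,source}, and takes only a few lines to establish.

\begin{theorem}[Location of the trajectory]
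\label{theorem:hyperbolic}
Exactly one solution $a_\eps(t)$ of (\ref{eq:flow}) stays within $\rho$ of $a$ for all $t \in \R$. It satisfies $a_\eps(t) = a + \alpha(t) + \Oh(\eps^2)$.
\end{theorem}

\begin{proof}
Put $N(z,t) := F(a+z,t) - Az$. The solutions in question are $a + z$, where $z$ is a continuous fixed point of $z \mapsto G N(z,\cdot)$ with $\|z\| \le \rho$. By (\ref{eq:small}) and (\ref{eq:G}), on this ball the map has Lipschitz constant $1/4$ and
\[
\| G N(z,\cdot) \| \le \tfrac14 \|z\| + C\eps/\lambda \le \rho \, .
\]
There is thus a unique fixed point, and the same inequality gives $\|z\| = \Oh(\eps)$. Hence $N(z,t) = g(a,t) + \Oh(|z|^2 + \eps |z|) = g(a,t) + \Oh(\eps^2)$, and it remains to apply $G$.
\end{proof}

\subsection{Directions of the local manifolds}
\label{sec:directions}

The local stable manifold $W^\rs(t_0)$ consists of the points within $\rho/2$ of $a_\eps(t_0)$ whose trajectories, started at time $t_0$, remain within $\rho$ of $a_\eps(t)$ for all $t \ge t_0$. The local unstable manifold $W^\ru(t_0)$ is defined with $t \le t_0$. Appendix~\ref{app:manifold} confirms that these are curves, whose trajectories approach $a_\eps$ exponentially in the relevant direction of time.

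Two quantities turn their tangents:
\begin{equation}
\sigma_\su(t) := v_\su^\perp \cdot Dg(a,t) \, v_\su
\qquad \text{and} \qquad
\kappa_\su(t) := v_\su^\perp \cdot D^2 f(a) \left[ \alpha(t), v_\su \right] \, .
\label{eq:shear}
\end{equation}
The first is the shear of the perturbation, as in \cite{source}. The second is the shear of the steady flow at the displaced saddle, to leading order. Both are $\Oh(\eps)$.

\begin{theorem}[Rotation of the tangents]
\label{theorem:directions}
Under Hypothesis~\ref{hyp:F}, the curves $W^\rs(t)$ and $W^\ru(t)$ have tangent lines at $a_\eps(t)$ for every $t \in \R$. The anticlockwise angles from $v_\rs$ and $v_\ru$ to these lines are, respectively,
\begin{align}
\theta_\rs(t) &= - \int_t^\infty e^{(\lambda_\ru - \lambda_\rs)(t-\tau)} \left[ \sigma_\rs(\tau) + \kappa_\rs(\tau) \right] \d\tau + \eps^2 E_\rs(t,\eps) \, ,
\label{eq:thetas} \\
\theta_\ru(t) &= \int_{-\infty}^t e^{(\lambda_\rs - \lambda_\ru)(t-\tau)} \left[ \sigma_\ru(\tau) + \kappa_\ru(\tau) \right] \d\tau + \eps^2 E_\ru(t,\eps) \, ,
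\label{eq:thetau}
\end{align}
where, for a constant $K$ depending only on $f$ and $C$,
\begin{equation}
\left| E_\su(t,\eps) \right| + \left| \frac{\partial E_\su}{\partial t}(t,\eps) \right| \le K
\qquad \text{on } \R \times [0,\eps_0) \, .
\label{eq:Ebound}
\end{equation}
\end{theorem}

\begin{proof}
This is given in Appendix~\ref{app:directions}.
\end{proof}

The origin of the two terms can be seen in the variational equation along $a_\eps$,
\begin{equation}
\dot{y} = \left[ A + B(t) \right] y \, , \qquad B(t) := DF(a_\eps(t),t) - A \, .
\label{eq:variation}
\end{equation}
Since $B = Dg(a_\eps,t) + Df(a_\eps) - Df(a)$, Taylor's theorem, (\ref{eq:gbound}) and Theorem~\ref{theorem:hyperbolic} give $B = Dg(a,t) + D^2 f(a)[\alpha(t), \cdot\,] + \Oh(\eps^2)$. Therefore
\begin{equation}
\|B\| = \Oh(\eps) \qquad \text{and} \qquad
v_\su^\perp \cdot B \, v_\su = \sigma_\su + \kappa_\su + \Oh(\eps^2) \, .
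\label{eq:B}
\end{equation}

\subsection{Connection to the shear-only formula}
\label{sec:connect}

Theorem~2.2 of \cite{source} is the assertion (\ref{eq:thetas})--(\ref{eq:Ebound}) with $\kappa_\su$ deleted. Call this the {\em shear-only formula}.

\begin{theorem}[Validity of the shear-only formula]
\label{theorem:validity}
Let $j$ be either $\rs$ or $\ru$.
\begin{itemize}
\item[(a)] For a given $F$, the shear-only formula holds for $\theta_j$ if and only if $\|\kappa_j\| / \eps^2$ is bounded for $0 < \eps < \eps_0$.
\item[(b)] For a given $f$, it holds for $\theta_j$ under every perturbation allowed by Hypothesis~\ref{hyp:F} if and only if $v_j^\perp \cdot D^2 f(a)[w,v_j] = 0$ for all $w \in \R^2$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\mu = \gamma$ if $j = \rs$, and $\mu = -\gamma$ if $j = \ru$. The leading terms of the two formulas differ by $\zeta = I_\mu \kappa_j$. By Theorem~\ref{theorem:directions}, the shear-only formula therefore holds precisely when $(\|\zeta\| + \|\dot{\zeta}\|)/\eps^2$ is bounded. Part (a) follows from (\ref{eq:Ibound}) in one direction, and from $\kappa_j = \dot{\zeta} - \mu \zeta$ in the other. The condition in (b) makes $\kappa_j$ vanish. If it fails for some $w$, then $g = -\eps A w$ gives $\alpha = \eps w$, and $\kappa_j$ is a nonzero constant multiple of $\eps$.
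\end{proof}

In particular, the original statement is correct when $D^2 f(a) = 0$, and when $g(a,t) \equiv 0$.

\begin{remark}[Moving frame] \normalfont
In the coordinate $X = x - a_\eps(t) + a$, which leaves directions unchanged, the velocity differs from $f(X)$ by $\hat{g}(X,t) = F(X + a_\eps - a, t) - \dot{a}_\eps - f(X)$. Since $D\hat{g}(a,t) = B(t)$, (\ref{eq:B}) and (\ref{eq:Ibound}) show that the shear-only formula becomes true for every $F$ if the shear of $\hat{g}$ replaces that of $g$. The interpretation of the rotation as accumulated shear \cite{source} is thus correct in the frame which travels with the hyperbolic trajectory.
\end{remark}

\subsection{Controlling the directions}
\label{sec:control}

The control law in \cite[Theorem~2.4]{source} is derived from the shear-only formula, and needs the corresponding adjustment when the saddle is also to be moved.

\begin{theorem}[Control of location and directions]
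\label{theorem:control}
Let $\tilde{a}$ and $\tilde{\theta}_\su$ be $\mathrm{C}^1$ targets with $|\tilde{a} - a| + |\tilde{a}'| \le \eps$ and $|\tilde{\theta}_\su| + |\tilde{\theta}_\su'| \le \eps$ on $\R$. Suppose that a control velocity $g$, with $g$ and $Dg$ continuous, satisfies (\ref{eq:gbound}) and
\begin{align*}
g(a,t) &= \tilde{a}' - A (\tilde{a} - a) \, , \\
\sigma_\rs &= \tilde{\theta}_\rs' - \gamma \tilde{\theta}_\rs - v_\rs^\perp \cdot D^2 f(a) [\tilde{a} - a, v_\rs] \, , \\
\sigma_\ru &= \tilde{\theta}_\ru' + \gamma \tilde{\theta}_\ru - v_\ru^\perp \cdot D^2 f(a) [\tilde{a} - a, v_\ru] \, .
\end{align*}
Then the flow $\dot{x} = f + g$ has $\|a_\eps - \tilde{a}\| = \Oh(\eps^2)$ and $\|\theta_\su - \tilde{\theta}_\su\| = \Oh(\eps^2)$.
\end{theorem}

\begin{proof}
By uniqueness of bounded solutions, the first condition gives $\tilde{a} - a = \alpha$. The other two then give $\tilde{\theta}_\rs = I_\gamma(\sigma_\rs + \kappa_\rs)$ and $\tilde{\theta}_\ru = I_{-\gamma}(\sigma_\ru + \kappa_\ru)$. These are the leading terms in Theorems~\ref{theorem:hyperbolic} and \ref{theorem:directions}.
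\end{proof}

\section{Examples and verification}
\label{sec:verify}

\subsection{Shear-free example}

On a bounded disc about the origin, and for a fixed $\omega \ge 0$, take the incompressible flow
\begin{equation}
\left.
\begin{array}{l}
\dot{x}_1 = - x_1 + \eps \left( \cos \omega t - \omega \sin \omega t \right) \\
\dot{x}_2 = x_2 + x_1^2
\end{array}
\right\} \, .
\label{eq:example}
\end{equation}
Hypothesis~\ref{hyp:F} holds with $a = 0$, $\lambda_\rs = -1$, $\lambda_\ru = 1$ and $v_\rs = (1,0)$. The perturbation is spatially uniform, and so the shear-only formula predicts a rotation $\theta_\rs$ of order at most $\eps^2$.

The stable manifold can be found exactly. The hyperbolic trajectory is $a_\eps = (\eps \cos \omega t, \, \eps^2 I_1[\cos^2 \omega t])$, and $z = x - a_\eps$ obeys
\[
\dot{z}_1 = - z_1 \, , \qquad \dot{z}_2 = z_2 + 2 \eps z_1 \cos \omega t + z_1^2 \, .
\]
The function
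\[
m(t) := - 2 \eps \, \frac{2 \cos \omega t - \omega \sin \omega t}{4 + \omega^2}
\]
satisfies $\dot{m} = 2m + 2\eps \cos \omega t$, from which $\psi := z_2 - m z_1 + z_1^2/3$ satisfies $\dot{\psi} = \psi$. Since $z_1$ decays, a trajectory can remain near $a_\eps$ only if $\psi = 0$, and it then converges to $a_\eps$. The stable manifold is therefore the parabola $z_2 = m(t) z_1 - z_1^2/3$, and
\[
\theta_\rs(t) = \arctan m(t) \, .
\]
This is of order $\eps$, which disproves \cite[Theorem~2.2]{source} as stated. On the other hand $\kappa_\rs = 2\eps \cos \omega t$, so the leading term in (\ref{eq:thetas}) is $I_2 \kappa_\rs = m$, as it should be.

The case $\omega = 0$ also contradicts \cite[Theorem~2.4]{source}. The control $(\eps,0)$ meets its conditions for the targets $\tilde{a} = (\eps,0)$ and $\tilde{\theta}_\su = 0$, yet it produces $\theta_\rs = - \arctan \eps$.

It also shows how first-order terms are lost in \cite[Appendix~A]{source}. In the notation used there, the unperturbed orbit $\bar{x}^\rs(p)$ is replaced by its linear approximation as $p \to \infty$. This discards terms of size $e^{2\lambda_\rs p}$ from the Melnikov function, which is afterwards divided by $e^{2 \lambda_\rs p}$. For (\ref{eq:example}) with $\omega = 0$ and $\bar{x}^\rs(p) = (e^{-p}, -e^{-2p}/3)$, the Melnikov function is $e^{-2p}/3$, whereas the approximation returns zero.

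\subsection{Taylor--Green example}

The computations in \cite{source} use a constant multiple of
\[
f(x) = \left( - \sin \pi x_1 \cos \pi x_2 \, , \ \cos \pi x_1 \sin \pi x_2 \right)
\]
at the saddles $a = (1,0)$ and $a = (1,1)$. At both, $f(a - z) = - f(a + z)$, and hence $D^2 f(a) = 0$. By Theorem~\ref{theorem:validity}, the shear-only formula is valid there for every admissible perturbation, and Theorem~\ref{theorem:control} reduces to the original control law. Those computations are thus unaffected by the correction.

\section{Concluding remarks}

To leading order, each tangent angle is the bounded solution of a scalar linear equation. Its rate is set by the gap between the eigenvalues, and its forcing is the total shear experienced by the hyperbolic trajectory. Solving this equation gives the rotation formula, and prescribing its solution gives the control law. The bound on the time-derivative of the error needs no separate work, since it is read off from the equation. Only the infinite-time problem has been considered; the finite-time approximations in \cite{source} are truncations of the shear-only formula, and likewise omit $\kappa_\su$.

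\appendix

\section{Proof of Theorem~\ref{theorem:directions} (Rotation of the tangents)}
\label{app:directions}

Fix $t_0 \in \R$ and work on $[t_0,\infty)$. Put $\phi(t) := e^{\lambda_\rs (t-t_0)} v_\rs$, and let $G_0$ be the operator $G$ with the lower limit $-\infty$ in (\ref{eq:I}) replaced by $t_0$, so that again $\|G_0 h\| \le \|h\|/\lambda$. Solving for each coordinate shows that, for bounded continuous $h$, the bounded solutions of $\dot{y} = Ay + h$ on this half-line are exactly
\begin{equation}
y = \xi \phi + G_0 h \, , \qquad \xi \in \R \, ,
\label{eq:half}
\end{equation}
and that $\xi$ is the $v_\rs$-coordinate of $y(t_0)$.

\medskip
\noindent{\em The angle is small.}
Let $y = p v_\rs + q v_\ru$ be a solution of (\ref{eq:variation}) on $\R$ which is bounded as $t \to +\infty$. On $[t_0,\infty)$, (\ref{eq:half}) reads $y = p(t_0) \phi + G_0 (By)$. Since $\|B\| \le \lambda/4$ by (\ref{eq:small}), it follows that
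\begin{equation}
\|y\| \le \frac43 \, |p(t_0)| \qquad \text{and} \qquad
|q(t_0)| \le \frac{\|B\| \, \|y\|}{\lambda} \le \frac{4 \|B\|}{3 \lambda} \, |p(t_0)| \, .
\label{eq:cone}
\end{equation}
By the first inequality such solutions form a space of dimension at most one. Lemma~\ref{lemma:manifold} in Appendix~\ref{app:manifold} shows that at each time the tangent to $W^\rs$ exists and is spanned by one of them. A single nonzero such $y$ therefore spans the tangent at all times. As $t_0$ is arbitrary in (\ref{eq:cone}), $p$ never vanishes, and may be taken positive, and $q/p = \Oh(\eps)$ by (\ref{eq:B}). The angle $\theta = \theta_\rs$ from $v_\rs$ to $y$ is thus a $\mathrm{C}^1$ function on $\R$ with $\|\theta\| = \Oh(\eps)$.

\medskip
\noindent{\em The equation for the angle.}
The unit vector along $y$ is $\nu = v_\rs \cos\theta + v_\rs^\perp \sin\theta$, and the component of (\ref{eq:variation}) along $\nu^\perp$ gives $\dot{\theta} = \nu^\perp \cdot (A+B) \nu$. In the orthonormal basis $(v_\rs, v_\rs^\perp)$, the matrix $A$ is upper triangular, with diagonal entries $\lambda_\rs, \lambda_\ru$ and some off-diagonal entry $b$. Hence
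\begin{equation}
\dot{\theta} = \gamma \sin\theta \cos\theta - b \sin^2\theta + \nu^\perp \cdot B \nu \, .
\label{eq:angle}
\end{equation}
Now $\theta$, $\nu - v_\rs$ and $B$ are all $\Oh(\eps)$. By (\ref{eq:B}), therefore,
\[
\dot{\theta} = \gamma \theta + \sigma_\rs + \kappa_\rs + r \, ,
\]
where $r$ is continuous and $\|r\| = \Oh(\eps^2)$. Because $\theta$ is bounded,
\[
\theta = I_\gamma (\sigma_\rs + \kappa_\rs) + I_\gamma r \, .
\]
This is (\ref{eq:thetas}) with $\eps^2 E_\rs = I_\gamma r$ (and $E_\rs = 0$ at $\eps = 0$). The two estimates (\ref{eq:Ibound}) give (\ref{eq:Ebound}).

\medskip
\noindent{\em The unstable manifold.}
Apply the result to the time-reversed field $-F(x,-t)$, whose stable manifold at time $-t$ is $W^\ru(t)$. Its stable eigenvector is $v_\ru$, its eigenvalue gap is still $\gamma$, and its leading-order displacement is $\alpha(-t)$. The bracket in (\ref{eq:thetas}) thus becomes $-(\sigma_\ru + \kappa_\ru)(-\tau)$. Evaluating at time $-t$ and substituting $\tau \mapsto -\tau$ yields (\ref{eq:thetau}), with the bound (\ref{eq:Ebound}). \hfill $\Box$

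\section{Proof that the local manifold and its tangent exist}
\label{app:manifold}

\begin{lemma}
\label{lemma:manifold}
For each $t_0$, the set $W^\rs(t_0)$ is a Lipschitz graph through $a_\eps(t_0)$, and its trajectories approach $a_\eps(t)$ exponentially as $t \to \infty$. At $a_\eps(t_0)$ it has a tangent vector $y(t_0) \ne 0$, where $y$ solves (\ref{eq:variation}) and is bounded on $[t_0,\infty)$.
\end{lemma}

\begin{proof}
The deviation $z = x - a_\eps$ obeys $\dot{z} = Az + R(z,t)$, where
\[
R(z,t) := F(a_\eps + z, t) - F(a_\eps, t) - Az = B(t) z + \Oh(|z|^2) \, .
\]
By (\ref{eq:small}), $R$ has Lipschitz constant $\lambda/4$ on $|z| \le \rho$. For $|\xi| \le \rho/2$, the map
\[
z \mapsto \xi \phi + G_0 R(z,\cdot)
\]
therefore takes the ball $\|z\| \le \rho$ of continuous functions on $[t_0,\infty)$ into itself, with Lipschitz constant $1/4$. Its unique fixed point $z_\xi$ satisfies $z_0 = 0$ and $\|z_\xi - z_\eta\| \le \frac43 |\xi - \eta|$. The $v_\rs$-coordinate of $z_\xi(t_0)$ is $\xi$, and its $v_\ru$-coordinate has modulus at most $\|z_\xi\|/4 \le |\xi|/3$, so that $|z_\xi(t_0)| = |\xi|$. By (\ref{eq:half}), $W^\rs(t_0)$ is exactly the Lipschitz graph
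\[
\left\{ a_\eps(t_0) + z_\xi(t_0) \, : \, |\xi| \le \rho/2 \right\} \, .
\]

For the decay, put $\chi(t) := e^{-\lambda(t-t_0)/2}$. Direct integration shows that $|h| \le \chi$ implies $|G_0 h| \le 2\chi/\lambda$. The contraction thus preserves the closed set of functions with $|z| \le 2 |\xi| \chi$, which must then contain $z_\xi$.

For the tangent, let $y$ be the bounded fixed point of the contraction $y \mapsto \phi + G_0(By)$. It solves the linear equation (\ref{eq:variation}), and so extends to $\R$; the $v_\rs$-coordinate of $y(t_0)$ is $1$. Subtracting the two fixed point equations gives
\[
z_\xi - \xi y = G_0 \left[ B (z_\xi - \xi y) \right] + \Oh(\xi^2) \, .
\]
The first term on the right has norm at most $\frac14 \|z_\xi - \xi y\|$. Hence $z_\xi(t_0) = \xi y(t_0) + \Oh(\xi^2)$, and $y(t_0)$ is the tangent vector at $\xi = 0$.
\end{proof}

\end{document}
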